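\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Vk}{{\mathcal V}}
\newcommand{\Xk}{{\mathcal X}}
\newcommand{\Mc}{{\mathscr M}}
\newcommand{\Rf}{{\sf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\Desc}{{\rm Desc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Analytic continuation of Dirichlet series of morphic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

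\begin{abstract}
The theorem of Allouche, Mend\`es France and Peyri\`ere on automatic Dirichlet series is carried over to substitutions of non-constant length, with no Pisot assumption. The Dirichlet series of every uniformly recurrent morphic sequence is meromorphic in the whole plane. For an arbitrary morphic sequence the series continues along every path that avoids an explicit discrete set, and we find the growth types for which singularities other than poles can occur. The proof is based on an expansion of the Taylor coefficients of a matrix Riesz product, uniform in their order.
\end{abstract}

\maketitle

\section{Introduction}

We solve the problem of analytic continuation for the Dirichlet series
$$
D_u(s)=\sum_{n\ge1}u_n n^{-s}
$$
of a \emph{morphic} sequence $u$, that is, a letter-to-letter image of a fixed point of a substitution. For substitutions of constant length, which produce the automatic sequences, Allouche, Mend\`es France and Peyri\`ere \cite{AMP} showed that $D_u$ is meromorphic in $\C$, with poles on finitely many left half-lattices. The Thue--Morse case had been treated in \cite{AC}. Their theorem and its version for regular sequences are used to obtain asymptotics of digital sums \cite{HK} and to prove that given sequences are not automatic \cite{Coons,ASY}.

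For a substitution of constant length $q$, the image of the $n$-th letter occupies positions that are affine functions of $n$, and this leads to a functional equation for $D_u$. For non-constant length there is no such formula. If the substitution is primitive, with Perron--Frobenius eigenvalue $\theta$, the image starts at $\theta n$ plus an irregular error, which may be as large as a power of $n$.

Some cases were accessible by other means. Hecke \cite{Hecke} and Hardy and Littlewood \cite{HL} continued $\sum(\{n\omega\}-\frac12)n^{-s}$ to the plane for quadratic irrationals $\omega$, and Sourmelidis \cite{Sour} related this series to those of Sturmian words. Zeta functions of linear recurrence sequences are treated in \cite{SN}. Dirichlet series attached to numeration systems on regular languages were used by Grabner and Rigo \cite{GR}. To our knowledge, continuation to the whole plane was not known in general, even for primitive substitutions on two letters. Our main result is the following.

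\begin{theorem}\label{th-main}
Let $u$ be a complex morphic sequence, obtained from the fixed point $\sig^\infty(a_0)$ of a non-erasing substitution $\sig$, and write $|\sig^k(a_0)|\asymp k^\alpha\theta^k$.

{\rm (i)} If $\alpha=0$ or $\theta=1$, then $D_u$ extends to a meromorphic function on $\C$. In particular, this conclusion holds for every uniformly recurrent morphic sequence.

{\rm (ii)} If $\alpha\ge1$ and $\theta>1$, then $D_u$ continues analytically along every path that avoids a certain closed discrete set. For each such growth type there is a morphic sequence whose series is not meromorphic.
\end{theorem}

Thus the Dirichlet series of a morphic sequence never has a natural boundary. More precise statements are given in Section~\ref{sec:res}. They locate the singularities and allow arbitrary tile lengths, as well as unbounded coefficients such as digit sums.

In place of a functional equation we use the matrix product that computes exponential sums over the words $\sig^k(a)$. This is the matrix Riesz product, or spectral cocycle, of Bufetov and Solomyak \cite{BS14,BS20}. We need only its Taylor series at frequency zero. Each Taylor coefficient satisfies a linear recurrence in $k$, whose order grows with the order $j$ of the coefficient. The main point is that the leading terms of these recurrence sequences, and the remainders, obey bounds that are only exponential in $j$. This allows us to sum the binomial series for $n^{-s}$.

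Section~\ref{sec:back} fixes the notation for substitutions and introduces the regular sequences attached to them. Section~\ref{sec:res} defines the matrix product and states the results. Examples and applications are collected in Section~\ref{sec:ex}, and the proofs are in Section~\ref{sec:proofs}.

\section{Background}\label{sec:back}

\subsection{Morphic sequences}
Let $\Ak$ be an alphabet with $d$ letters and let $\sig$ be a \emph{substitution}, that is, a map from letters to non-empty words, extended by concatenation. Assume that $\sig(a_0)=a_0w$ with $w$ non-empty. Then
$$
x=x_1x_2x_3\ldots=a_0\,w\,\sig(w)\,\sig^2(w)\ldots
$$
is a fixed point of $\sig$. We discard the letters that do not occur in $x$ and put $N_k=|\sig^k(a_0)|$. A sequence is \emph{morphic} if it has the form $u_n=f(x_n)$ with $f:\Ak\to\C$.

Two known facts explain the scope of Theorem~\ref{th-main}. By a theorem of Cobham, allowing erasing morphisms does not enlarge the class of morphic sequences, see \cite[Chapter 7]{AS}. By a theorem of Durand \cite{Durand}, every uniformly recurrent morphic sequence can be obtained as above from a primitive substitution; see also \cite[Theorem 12]{ACSZ}.

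Let $M$ be the substitution matrix, whose $(b,a)$ entry counts the letters $b$ in $\sig(a)$, and let $\theta\ge1$ be its spectral radius. By Perron--Frobenius theory, the eigenvalues of modulus $\theta$ are $\theta$ times roots of unity. Replacing $\sig$ by a power, which does not change $x$, we assume throughout that
\begin{equation}\label{eq-dom}
\theta\ \mbox{is the only eigenvalue of $M$ of modulus }\theta.
\end{equation}
It may be a multiple eigenvalue. If $\theta=1$, then all non-zero eigenvalues equal $1$, because their product is a non-zero integer.

\subsection{Tile lengths and growth}
Fix a function $L:\Ak\to(0,\infty)$, extend it additively to words, and set
$$
t_n=L(x_1\ldots x_n),\qquad L_k(v)=L(\sig^k(v)).
$$
The choice $L\equiv1$ gives $t_n=n$. By the Jordan decomposition of $M$, for every word $v$,
\begin{equation}\label{eq-len}
\theta^{-k}L_k(v)=P_v(k)+\sum_{\lam}(\lam/\theta)^kP_{v,\lam}(k),\qquad k\ge d.
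\end{equation}
Here $\lam$ runs over the eigenvalues with $0<|\lam|<\theta$, all the polynomials have degree less than $d$, and $P_v$ is real.

For some $p$ the word $\sig^p(a_0)$ contains every letter. Hence $L_k(b)\le L_{k+p}(a_0)$ for all $b\in\Ak$, and $\theta^k\le\|M^k\|\le CL_{k+p}(a_0)$. It follows that $P_{a_0}\ne0$ and that
$$
\deg P_v\le\alpha:=\deg P_{a_0}\quad\mbox{for every word }v.
$$
Thus $N_k\asymp k^\alpha\theta^k$, and $\alpha=0$ when $\sig$ is primitive. Let $\ell(v)$ be the coefficient of $k^\alpha$ in $P_v$, so that $\ell(v)=\lim_k k^{-\alpha}\theta^{-k}L_k(v)$. The function $\ell$ is non-negative and additive, and
\begin{equation}\label{eq-lead}
\ell(\sig^p(a_0))=\theta^p\ell(a_0)>0,\qquad p\ge0.
\end{equation}

\subsection{Regular sequences}
Since $\sig(x)=x$, the letter at position $n$ is replaced by the letters at the positions
$$
|\sig(x_1\ldots x_{n-1})|+i,\qquad 1\le i\le|\sig(x_n)|.
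$$
We call these the \emph{children} of $n$. Every position is a child of exactly one position, and $1$ is its own first child. Let $\Desc_k(n)$ be the set of descendants of $n$ in the $k$-th generation. For every $p\ge0$,
\begin{equation}\label{eq-part}
\{n':\ n'>N_p\}=\coprod_{N_p<n\le N_{p+1}}\ \coprod_{k\ge0}\Desc_k(n).
\end{equation}

\begin{defi}
A sequence $u$ is \emph{$\sig$-regular} if there are column vectors $U_n\in\C^q$, matrices $W_{a,i}$ and row vectors $c_a$ such that $u_n=c_{x_n}U_n$ and
$$
U_{n'}=W_{x_n,i}\,U_n\quad\mbox{whenever $n'$ is the $i$-th child of $n$.}
$$
\end{defi}

This is the usual notion of a regular sequence \cite[Chapter 16]{AS}, \cite{CCS}, written for the Dumont--Thomas numeration \cite{DT} of $\sig$. A morphic sequence $f(x_n)$ is $\sig$-regular, with $q=1$, $U_n=W_{a,i}=1$ and $c_a=f(a)$. Conversely, if $U_n$ takes finitely many values, then $u$ is morphic. Indeed, the sequence of pairs $(x_n,U_n)$ is the fixed point of a substitution with the same lengths $N_k$.

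A $\sig$-regular sequence is also regular for all powers of $\sig$. It grows at most polynomially when $\theta>1$, since $|u_n|\le C^{k+1}$ for $n\le N_k$.

\section{The matrix product; statement of results}\label{sec:res}

Let $u$ be $\sig$-regular. An \emph{edge} is a pair $e=(a,i)$ with $1\le i\le|\sig(a)|$. Denote by $b_e$ the $i$-th letter of $\sig(a)$, and by $p_e$ the prefix of $\sig(a)$ that precedes it. Let $\Vk$ be the space of families $y=(y_a)_{a\in\Ak}$ of row vectors in $\C^q$, with any norm. For $e=(a,i)$ define an operator $\Rf_e$ on $\Vk$ by
$$
(\Rf_ey)_a=y_{b_e}W_{a,i},\qquad (\Rf_ey)_{a'}=0\quad\mbox{for }a'\ne a,
$$
and put $\Rf=\sum_e\Rf_e$. For a morphic sequence $\Rf=M^{\sf T}$.

For $\xi\in\C$ let
$$
\Mc_k(\xi)=\sum_e\exp\bigl(\xi L_k(p_e)\bigr)\Rf_e,\qquad
\Phi_k(\xi)=\Mc_{k-1}(\xi)\cdots\Mc_0(\xi)\,\Phi_0(\xi),
$$
where $\Phi_0(\xi)_a=\exp(\xi L(a))c_a$. For every position $n$, with $v=x_1\ldots x_{n-1}$, we have
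$$
\sum_{n'\in\Desc_k(n)}u_{n'}\exp(\xi t_{n'})=\exp\bigl(\xi L_k(v)\bigr)\,\Phi_k(\xi)_{x_n}U_n.
$$
This follows by induction on $k$, because the child of $n$ that corresponds to the edge $e$ is preceded by the word $\sig(v)p_e$. Hence the derivatives $m_j(k)=\Phi_k^{(j)}(0)\in\Vk$ satisfy
\begin{equation}\label{eq-mom}
\sum_{n'\in\Desc_k(n)}u_{n'}\bigl(t_{n'}-L_k(v)\bigr)^j=m_j(k)_{x_n}U_n.
\end{equation}
By the Leibniz rule,
\begin{equation}\label{eq-rec}
m_j(k+1)=\Rf\,m_j(k)+\sum_{i<j}\binom ji\sum_eL_k(p_e)^{j-i}\,\Rf_e\,m_i(k).
\end{equation}

Suppose that $\theta>1$. Let $\Gamma$ be the multiplicative semigroup generated by $1$, $1/\theta$ and the numbers $\lam/\theta$, where $\lam$ is a non-zero eigenvalue of $M$. Define
$$
\Omega=\{\kappa\gamma:\ \kappa\ \mbox{a non-zero eigenvalue of }\Rf,\ \gamma\in\Gamma\},\qquad
\Sk=\{s\in\C:\ \theta^s\in\Omega\}.
$$
By \eqref{eq-dom}, the set $\Omega_r=\{\rho\in\Omega:|\rho|>r\}$ is finite for each $r>0$. So the part of $\Sk$ in any right half-plane is a finite union of vertical arithmetic progressions with difference $2\pi i/\log\theta$. From now on we consider
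$$
D(s)=\sum_{n\ge1}u_nt_n^{-s}.
$$
Paths of continuation start in a right half-plane where this series converges absolutely and which does not meet $\Sk$.

\begin{theorem}\label{th-exp}
Suppose that $\theta>1$ and $u$ is $\sig$-regular.

{\rm (i)} If $\alpha=0$, then $D$ extends meromorphically to $\C$, and its poles lie in $\Sk$. In each vertical strip the orders of the poles are bounded, and for each $\delta>0$ we have $D(s)=O(2^{|s|})$ at distance at least $\delta$ from $\Sk$.

{\rm (ii)} If $\alpha\ge1$, then $D$ continues analytically along every path in $\C\setminus\Sk$.

{\rm (iii)} The indicator of $\{N_k+1:k\ge0\}$ is $\sig$-regular and morphic. Its series satisfies
$$
D(s)=\frac{1}{s\log\theta}+\frac{\alpha\log s}{\log\theta}+O(1),\qquad s\to0^+.
$$
Consequently, all $\sig$-regular sequences have meromorphic series if and only if $\alpha=0$.
\end{theorem}

\begin{theorem}\label{th-poly}
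Suppose that $\theta=1$ and $u_n=f(x_n)$. Then $\alpha\ge1$, and $D$ extends meromorphically to $\C$. Its poles are simple and lie in $\{1-i/\alpha:\ i=0,1,2,\ldots\}$.
\end{theorem}

Theorem~\ref{th-main} follows from these two statements, with $L\equiv1$, and from Durand's theorem. We also obtain asymptotics of generating functions to all orders.

\begin{corollary}\label{cor-rad}
Suppose that $\theta>1$, $\alpha=0$ and $u$ is $\sig$-regular. For every $N>0$ there is a finite expansion
$$
\sum_{n\ge1}u_ne^{-\eta t_n}=\sum_\nu\eta^{-s_\nu}(\log\eta)^{h_\nu}\,\Psi_\nu(\log\eta)+O(\eta^N),\qquad\eta\to0^+.
$$
Here $s_\nu\in\Sk\cup\{0,-1,-2,\ldots\}$, the $h_\nu$ are non-negative integers, and the $\Psi_\nu$ are real-analytic functions of period $\log\theta$.
\end{corollary}

\begin{remark}
(a) For a substitution of constant length $\theta\ge2$ we have $\alpha=0$, so Theorem~\ref{th-exp}(i) contains the continuation theorem of \cite{AMP}.

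(b) The set $\Sk$ does not depend on the tile lengths $L$.

(c) Points of $\Sk$ are only candidates for singularities, and we do not determine in general which of them occur. An example with many actual poles is given in Section~\ref{sec:many}.

(d) Let $\mathbf p_n\in\Z^d$ count the letters of $x_1\ldots x_{n-1}$. Passing from $n$ to its $i$-th child transforms $\mathbf p_n$ by an integer affine map that depends only on $(x_n,i)$. Tensoring $U_n$ with the indicator vector of $\mathbf p_n\bmod Q$ shows that the product of $u$ with any $Q$-periodic sequence is $\sig$-regular. So Theorem~\ref{th-exp} applies to twists by Dirichlet characters. Likewise, Corollary~\ref{cor-rad} describes $\sum u_nz^n$ as $z$ tends radially to any root of unity.
\end{remark}

\section{Examples}\label{sec:ex}

In this section $L\equiv1$.

\subsection{A non-Pisot substitution}
Let $\sig(a)=abbb$ and $\sig(b)=a$. The eigenvalues are $\theta=(1+\sqrt{13})/2$ and $\lam=(1-\sqrt{13})/2$, and both lie outside the unit circle. By Theorem~\ref{th-exp}, the series $\sum_{x_n=a}n^{-s}$ is meromorphic in $\C$. Each pole satisfies
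$$
\theta^{s-1}=(\lam/\theta)^i\,\theta^{-j}\quad\mbox{for some integers }i,j\ge0.
$$

\subsection{Digit sums}
For the Fibonacci substitution $a\mapsto ab$, $b\mapsto a$, passing to the $i$-th child appends the digit $i-1$ to the Zeckendorf expansion of $n-1$. Let $z$ denote the Zeckendorf sum of digits. Taking $U_n=(1,z(n-1))^{\sf T}$, we see that $z(n-1)$ is $\sig$-regular. So is $(-1)^{z(n-1)}$. Both Dirichlet series are therefore meromorphic in $\C$.

\subsection{Hecke's theorem for interval exchanges}
Let $T$ be an interval exchange, and suppose that the itinerary of the point $y$ is a fixed point $x$ of a primitive substitution $\sig$. This is the case for the left endpoint of a minimal self-similar exchange. Let $F$ be a function that is polynomial on each exchanged interval.

The point $T^{n-1}y$ is an affine function of $\mathbf p_n$. Let $U_n$ be the vector of all monomials in the coordinates of $\mathbf p_n$, up to a fixed large degree. It transforms linearly when we pass to a child, so $F(T^{n-1}y)$ is $\sig$-regular. Hence
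$$
\sum_{n\ge1}F(T^{n-1}y)\,n^{-s}
$$
is meromorphic in $\C$. For the rotation by $\omega=(3-\sqrt5)/2$, with $y=\omega$ and $F(t)=t-\frac12$, this is the series of \cite{Hecke}.

\subsection{Poles outside finitely many half-lattices}\label{sec:many}
Let
$$
a\mapsto a\,m\,c^2e^4,\qquad m\mapsto mb,\qquad b\mapsto b^2,\qquad c\mapsto c^3,\qquad e\mapsto e^5.
$$
The letter $m$ occurs exactly at the positions $5^k+3^k+2^k-1$, $k\ge0$. Expand the terms with $k\ge2$ by the binomial theorem. Up to an entire function, the series of the indicator of $m$ equals
$$
\sum_{i,j,l\ge0}(-1)^l\binom{-s}{i+j+l}\frac{(i+j+l)!}{i!\,j!\,l!}\,\frac{X_{ijl}^2}{1-X_{ijl}},
\qquad X_{ijl}=\frac{2^i3^j}{5^{s+i+j+l}}.
$$
By unique factorization, different triples give different poles. So every non-real solution of $X_{ijl}=1$ is a pole, and the poles have $\asymp R^3$ distinct real parts in $[-R,0]$. For an automatic sequence this number is $O(R)$.

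\subsection{A series that is not meromorphic}
Let $a\mapsto amb$, $m\mapsto m$, $b\mapsto bbc$, $c\mapsto cc$. Here $\theta=2$ and $\alpha=1$. The letter $m$ occurs exactly at the positions $N_k+1=k2^{k-1}+k+2$. By Theorem~\ref{th-exp}(iii), the series of its indicator is not meromorphic at $0$.

\subsection{Arithmetic functions}
The M\"obius, Liouville and Euler functions are not morphic, and they are not $\sig$-regular for any $\sig$ with $\theta>1$. For integer bases this is proved in \cite{Coons}, and the same argument now applies in general.

Their series are $1/\zeta(s)$, $\zeta(2s)/\zeta(s)$ and $\zeta(s-1)/\zeta(s)$. The numerators do not vanish on $\re s=\frac12$. By Selberg's theorem \cite{Sel}, $\zeta$ has $\gg T\log T$ distinct zeros on this line up to height $T$. On the other hand, Theorems~\ref{th-exp} and~\ref{th-poly} allow only $O(T)$ poles there.

\section{Proofs}\label{sec:proofs}

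We assume that $\theta>1$ until Section~\ref{sec:poly}.

\subsection{Uniform expansion of the Taylor coefficients}
Put $y_j(k)=\theta^{-jk}m_j(k)$.

\begin{prop}\label{prop-jets}
Let $r\in(0,1)$ be different from the modulus of every element of $\Omega$. There are constants $A,B\ge1$ and an integer $\beta$ such that, for all $j\ge0$ and $k\ge d$,
\begin{equation}\label{eq-jets}
y_j(k)=\sum_{\rho\in\Omega_r}\rho^k\,Y_{j,\rho}(k)+E_j(k),\qquad |E_j(k)|\le BA^jk^{\alpha j}r^k.
\end{equation}
Here $Y_{j,\rho}$ is a $\Vk$-valued polynomial of degree at most $\alpha j+\beta$, and the sum of the norms of its coefficients is at most $BA^j$.
\end{prop}

\begin{proof}
Write $l_e(k)=\theta^{-k}L_k(p_e)$. Then \eqref{eq-rec} becomes
\begin{equation}\label{eq-rec2}
\theta^jy_j(k+1)=\Rf\,y_j(k)+z_j(k),\qquad
z_j=\sum_{i<j}\binom ji\sum_e l_e^{\,j-i}\,\Rf_e\,y_i.
\end{equation}
For large $k$, each $y_j$ is a finite sum of terms $\rho^kY(k)$, with $\rho\in\Omega$ and $Y$ a polynomial. Indeed, if this holds for all $i<j$, then it holds for $z_j$ by \eqref{eq-len}. Solving the recurrence adds only the bases $\kappa\theta^{-j}$, where $\kappa$ is a non-zero eigenvalue of $\Rf$, and these belong to $\Omega$. It remains to obtain bounds that are uniform in $j$.

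We choose the parameters in the following order. First take $j_0$ with $4\|\Rf\|\le r\theta^{j_0/2}$. Let $\beta_0\ge0$ be an integer that bounds the degrees of the polynomials occurring in $y_j$ for $j<j_0$. Put
$$
\beta(\rho)=\beta_0+d\cdot\#\{\rho'\in\Omega_r:\ |\rho'|>|\rho|\},\qquad \beta=\beta_0+d\cdot\#\Omega_r.
$$
Finally take $K\ge d$ so large that
\begin{equation}\label{eq-K}
(1+1/K)^{\alpha j+\beta}\le2\theta^{j/2}\quad\mbox{for all }j\ge0.
\end{equation}
For a polynomial $Y(k)=\sum Y_ik^i$ let $\|Y\|=\sum|Y_i|K^i$. This norm is submultiplicative.

Let $\Xk_j$ be the space of $\Vk$-valued sequences, indexed by $k\ge d$, of the form
$$
y(k)=\sum_{\rho\in\Omega_r}\rho^kY_\rho(k)+E(k),\qquad\deg Y_\rho\le\alpha j+\beta(\rho),
$$
for which
$$
\|y\|_j:=\sum_{\rho\in\Omega_r}\|Y_\rho\|+\sup_{k\ge d}\frac{|E(k)|}{k^{\alpha j}r^k}<\infty.
$$
The decomposition is unique. By our choices, $y_j\in\Xk_j$ for $j<j_0$. The constants in the rest of the proof do not depend on $j$.

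\medskip

{\sc Claim 1.} {\em Multiplication by $l_e$ maps $\Xk_j$ to $\Xk_{j+1}$, with norm at most $C_1$.}

\medskip

Since $|l_e(k)|\le Ck^\alpha$, the product $l_eE$ is an admissible remainder. Expand $l_e$ by \eqref{eq-len}. Its first polynomial has degree at most $\alpha$, so its product with $\rho^kY_\rho$ has admissible degree and norm.

The other products have the form $(\gamma\rho)^kP(k)Y_\rho(k)$, where $\gamma\in\Gamma$, $|\gamma|<1$ and $\deg P<d$. If $\gamma\rho\in\Omega_r$, then $\beta(\gamma\rho)\ge\beta(\rho)+d$, and the degree is again admissible. Otherwise $|\gamma\rho|<r$, and the product is bounded by
$$
C\|Y_\rho\|\,|\gamma\rho|^kk^{\alpha j+\beta+d}\le C'\|Y_\rho\|\,k^{\alpha j}r^k.
$$
We then put it in the remainder. Only finitely many pairs $(\gamma,\rho)$ occur, so the claim follows.

\medskip

{\sc Claim 2.} {\em Let $j\ge j_0$ and $z\in\Xk_j$. If $\theta^jy(k+1)=\Rf y(k)+z(k)$ for $k\ge d$, then $y\in\Xk_j$ and}
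$$
\|y\|_j\le C|y(d)|+C\theta^{-j/2}\|z\|_j.
$$

\medskip

Write $z(k)=\sum\rho^kZ_\rho(k)+F(k)$, and let $\tau Y(k)=Y(k-1)$. By \eqref{eq-K}, the operator $\tau$ has norm at most $2\theta^{j/2}$ on the polynomials of degree at most $\alpha j+\beta(\rho)$. So $\theta^{-j}\rho^{-1}\tau\Rf$ has norm at most $\frac12$ on this space, and the equation
$$
Y_\rho=\theta^{-j}\rho^{-1}\,\tau(\Rf Y_\rho+Z_\rho)
$$
has a solution there, with $\|Y_\rho\|\le4r^{-1}\theta^{-j/2}\|Z_\rho\|$.

The difference $E(k)=y(k)-\sum\rho^kY_\rho(k)$ satisfies $\theta^jE(k+1)=\Rf E(k)+F(k)$. For $\delta_k=|E(k)|k^{-\alpha j}r^{-k}$ this gives
$$
\delta_{k+1}\le\tfrac12\delta_k+r^{-1}\theta^{-j}\|z\|_j.
$$
Since $K\ge d$, we also have $\delta_d\le C|y(d)|+C\sum\|Y_\rho\|$. This proves the claim.

\medskip

The function $\Phi_d$ is a finite sum of exponentials, so $|y_j(d)|\le C^{j+1}$. By \eqref{eq-rec2} and the two claims, $y_j\in\Xk_j$ for all $j$, and
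$$
\|y_j\|_j\le C_2^{j+1}+C_2\theta^{-j/2}\sum_{i<j}\binom jiC_1^{j-i}\|y_i\|_i,\qquad j\ge j_0,
$$
with $C_2\ge1$. Choose $A\ge C_2$ with $A+C_1\le\theta^{1/4}A$, and $j_1\ge j_0$ with $C_2\theta^{-j_1/4}\le\frac12$. Then choose $B\ge2C_2$ so that $\|y_j\|_j\le BA^j$ for $j<j_1$. For $j\ge j_1$ we obtain inductively
$$
\|y_j\|_j\le C_2A^j+C_2\theta^{-j/2}B(A+C_1)^j\le BA^j.
$$
This completes the proof.
\end{proof}

\subsection{Sums over descendants}
Fix $r$ as in Proposition~\ref{prop-jets}. Increase $A$ so that $L_k(b)\le Ak^\alpha\theta^k$ for all letters $b$ and all $k\ge d$. By \eqref{eq-lead} we can choose $p$ with $\ell(\sig^p(a_0))\ge8A$. Fix $n$ with $N_p<n\le N_{p+1}$, and let
$$
S_k(s)=\sum_{n'\in\Desc_k(n)}u_{n'}t_{n'}^{-s}.
$$
By \eqref{eq-part}, $D$ is the sum of a finite exponential sum and finitely many series $\sum_kS_k$.

\begin{lemma}\label{lem-block}
There are an integer $k_0$ and a finite set $\Omega'\subset\Omega$ such that
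\begin{equation}\label{eq-block}
S_k(s)=\theta^{-ks}k^{-\alpha s}\Bigl(\sum_{\rho\in\Omega'}\rho^kg_\rho(s,k)+R_k(s)\Bigr),\qquad k>k_0.
\end{equation}
The functions $R_k$ are entire, and $g_\rho(s,z)$ is holomorphic for $s\in\C$, $|z|>k_0$. In each vertical strip,
$$
|R_k(s)|\le C2^{|s|}r^k,\qquad|g_\rho(s,z)|\le C2^{|s|}|z|^\beta.
$$
If $\alpha=0$, then $g_\rho$ is a polynomial in $z$ of degree at most $\beta$.
\end{lemma}

\begin{proof}
Let $v=x_1\ldots x_{n-1}$, and write \eqref{eq-len} as
$$
\theta^{-k}L_k(v)=P(k)+\eps(k),\qquad P=P_v.
$$
The sequence $\eps(k)$ decays exponentially. Since $v$ begins with $\sig^p(a_0)$, we have $\ell(v)\ge8A$. Choose $k_0\ge d$ so that
$$
|z^{-\alpha}P(z)-\ell(v)|\le\ell(v)/2\quad(|z|\ge k_0),\qquad|\eps(k)|\le P(k)/4\quad(k\ge k_0).
$$
In particular, $|P(z)|\ge4A|z|^\alpha$ for $|z|\ge k_0$.

Let $k>k_0$. For $n'\in\Desc_k(n)$,
$$
0<\theta^{-k}\bigl(t_{n'}-L_k(v)\bigr)\le Ak^\alpha\le P(k)/4.
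$$
So we may expand $t_{n'}^{-s}$ around $\theta^kP(k)$ by the binomial theorem. With the notation $\pi y=y_{x_n}U_n$, formula \eqref{eq-mom} gives
\begin{equation}\label{eq-binom}
S_k(s)=\theta^{-ks}P(k)^{-s}\sum_{j,l\ge0}\binom{-s}{j+l}\binom{j+l}{j}\frac{\eps(k)^l}{P(k)^{j+l}}\,\pi y_j(k).
\end{equation}
We will use the bound
\begin{equation}\label{eq-maj}
\sum_{j,l\ge0}\Bigl|\binom{-s}{j+l}\Bigr|\binom{j+l}{j}4^{-j-l}
\le\sum_{h\ge0}\binom{|s|+h-1}{h}2^{-h}=2^{|s|}.
\end{equation}

Insert \eqref{eq-jets} into the double sum in \eqref{eq-binom}. By \eqref{eq-maj}, the remainders $E_j$ contribute $O(2^{|s|}r^k)$. The other terms with $l\ge l_0$ contribute at most
$$
C2^{|s|}\Bigl(\frac{4|\eps(k)|}{P(k)}\Bigr)^{l_0}k^\beta\sum_{\rho\in\Omega_r}|\rho|^k.
$$
For a fixed, sufficiently large $l_0$ this is also $O(2^{|s|}r^k)$.

What is left is the sum of $\rho^k\eps(k)^lG_{\rho,l}(s,k)$ over $\rho\in\Omega_r$ and $l<l_0$, where
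$$
G_{\rho,l}(s,z)=\sum_{j\ge0}\binom{-s}{j+l}\binom{j+l}{j}\frac{\pi Y_{j,\rho}(z)}{P(z)^{j+l}}.
$$
For $|z|>k_0$ we have $|Y_{j,\rho}(z)|\le BA^j|z|^{\alpha j+\beta}$. By \eqref{eq-maj}, the series converges locally uniformly and is $O(2^{|s|}|z|^\beta)$. If $\alpha=0$, then $P$ is constant and all terms are polynomials in $z$ of degree at most $\beta$.

Each $\eps(k)^l$ is a finite sum of polynomials multiplied by powers $\gamma^k$ with $\gamma\in\Gamma$. Finally,
$$
P(k)^{-s}=k^{-\alpha s}\bigl(k^{-\alpha}P(k)\bigr)^{-s}.
$$
The function $(z^{-\alpha}P(z))^{-s}$ is holomorphic for $|z|>k_0$, and it is bounded when $s$ stays in a compact set. For real $z$, and for all $z$ if $\alpha=0$, it is bounded when $s$ stays in a vertical strip. Collecting terms and increasing $\beta$ gives \eqref{eq-block}, the bound for $R_k$, and all the assertions for $\alpha=0$.

It remains to bound $g_\rho$ in a strip when $\alpha\ge1$. For fixed $l$, the majorant of $G_{\rho,l}$ is in fact $O((1+|s|)^l(4/3)^{|s|}|z|^\beta)$. After increasing $k_0$ we may assume that $|\arg(z^{-\alpha}P(z))|\le\frac14$ for $|z|>k_0$. Since $\frac43e^{1/4}<2$, the stated bound follows.
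\end{proof}

\subsection{Continuation along paths}
The next lemma is proved by the classical Laplace integral method for continuing power series, cf.\ \cite{Lind}.

\begin{lemma}\label{lem-path}
Let $\rho\ne0$. Let $g(s,z)$ be holomorphic for $s\in\C$, $|z|>k_0$, and suppose that $g(s,z)=O(|z|^\beta)$ locally uniformly in $s$. Then
$$
F(s)=\sum_{k>3k_0}(\rho\theta^{-s})^kk^{-\alpha s}g(s,k)
$$
continues analytically from the half-plane $|\rho\theta^{-s}|<1$ along every path on which $\theta^s\ne\rho$.
\end{lemma}

\begin{proof}
It is enough to consider a smooth path $s(\tau)$, $0\le\tau\le1$. Choose an integer $N\ge0$ such that $c(s):=\alpha s+N-\beta$ has real part greater than $1$ near the path.

Write $g(s,z)=\sum_{m\ge0}g_m(s)z^{\beta-m}$. By Cauchy's estimates, $g_m(s)=O((2k_0)^m)$ locally uniformly in $s$. Hence
$$
H(s,t)=\sum_{m\ge0}\frac{g_m(s)\,t^m}{\varGamma(c(s)+m)},
$$
where $\varGamma$ is Euler's function, is holomorphic in $(s,t)$ and is $O(e^{3k_0|t|})$ for $s$ near the path. For $k>3k_0$, termwise integration gives
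$$
k^{-\alpha s}g(s,k)=k^N\int_0^\infty t^{c(s)-1}H(s,t)e^{-kt}\,dt.
$$
The function $\psi(X)=\sum_{k>3k_0}k^NX^k$ is rational, and its only finite pole is at $X=1$. Near $s(0)$ we have
\begin{equation}\label{eq-int}
F(s)=\int_0^\infty t^{c(s)-1}H(s,t)\,\psi(\rho\theta^{-s}e^{-t})\,dt.
\end{equation}

Let $Z_\tau=\{t:\ e^t=\rho\theta^{-s(\tau)}\}$ be the set of poles of the last factor. It is a translate of $2\pi i\Z$ and moves with velocity $V(\tau)=-s'(\tau)\log\theta$. It never contains $0$, so it stays in a region $\{|t|\ge2\delta,\ \re t\le T\}$ with $0<2\delta<T$.

Take a smooth function $\chi$ on $\C$, with bounded derivatives, which equals $1$ on this region and vanishes for $|t|\le\delta$ and for $\re t\ge T+1$. The flow $\phi_\tau$ of the vector field $\chi(t)V(\tau)$ takes $Z_0$ onto $Z_\tau$. Therefore the contour $\mathcal C_\tau=\phi_\tau([0,\infty))$ avoids $Z_\tau$. It agrees with the positive axis near $0$ and near $\infty$, and it does not return to $0$.

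Integrate in \eqref{eq-int} over $\mathcal C_\tau$, continuing $\log t$ along the contour. This defines a holomorphic function of $s$ near $s(\tau)$. By Cauchy's theorem, the functions obtained for close values of $\tau$ agree. They form the required continuation.
\end{proof}

\subsection{Proof of Theorem~\ref{th-exp}}
Sum \eqref{eq-block} over $k>3k_0$; the omitted terms form a finite exponential sum. The terms with $R_k$ give a function that is holomorphic for $\re s>\log r/\log\theta$, and is $O(2^{|s|})$ in closed vertical strips inside this half-plane. We may take $r$ arbitrarily small, so that the half-plane contains any given path or strip.

(i) Let $\alpha=0$. The other terms are a finite combination of the series $\sum_kk^h(\rho\theta^{-s})^k$, with $h\le\beta$ and $\rho\in\Omega'$. The coefficients are entire and are $O(2^{|s|})$ in strips. Each of these series is a rational function of $\rho\theta^{-s}$ whose only finite pole is at $1$. All assertions of (i) follow.

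(ii) Apply Lemma~\ref{lem-path} to each $\rho\in\Omega'$.

(iii) Let $u$ be the indicator in question, and let $U_n=(\mathbf 1_{n=1},u_n)^{\sf T}$. The second child of $1$ is $N_0+1$, and the first child of $N_k+1$ is $N_{k+1}+1$. So $u$ is $\sig$-regular, with
$$
W_{a,1}=I,\qquad W_{a,2}=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad W_{a,i}=0\quad(i\ge3).
$$
It is morphic because $U_n$ takes finitely many values.

For $k\ge1$ we have $\log t_{N_k+1}=k\log\theta+\alpha\log k+O(1)$. Hence, as $s\to0^+$,
$$
D(s)=\sum_{k\ge1}\theta^{-ks}\bigl(1-\alpha s\log k+O(s+s^2\log^2k)\bigr)+O(1).
$$
Comparison with integrals gives
$$
\sum_{k\ge1}\theta^{-ks}=\frac1{s\log\theta}+O(1),\qquad
\sum_{k\ge1}\theta^{-ks}\log k=\frac{\log(1/s)+O(1)}{s\log\theta}.
$$
The error terms sum to $O(1)$, and the formula in (iii) follows. For $\alpha\ge1$ it is incompatible with a Laurent expansion at $0$ that has finitely many negative powers. \qed

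\subsection{Proof of Corollary~\ref{cor-rad}}
By Mellin inversion, the sum equals
$$
\frac1{2\pi i}\int_{\re s=c}\varGamma(s)D(s)\eta^{-s}\,ds
$$
for large $c$. Since $\log2<\pi/2$, Theorem~\ref{th-exp}(i) and Stirling's formula show that $\varGamma D$ decays exponentially in vertical strips, away from its poles. Move the line of integration to a line $\re s=-N'$, with $N'\ge N$, that avoids $\Sk$ and the integers. The new integral is $O(\eta^N)$.

The poles that we cross lie on finitely many progressions $s_\nu+2\pi il/\log\theta$, $l\in\Z$. The residue at such a point is $\eta^{-s_\nu}\exp(-2\pi il\log\eta/\log\theta)$ times a polynomial in $\log\eta$ of bounded degree. By Cauchy's formula on circles of a fixed small radius, the coefficients of this polynomial decay exponentially in $|l|$. Summing over $l$ gives the Fourier series of the functions $\Psi_\nu$. \qed

\subsection{Proof of Theorem~\ref{th-poly}}\label{sec:poly}
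Now $\theta=1$, and the eigenvalues of $\Rf=M^{\sf T}$ belong to $\{0,1\}$. Thus $L_k(v)=P_v(k)$ for $k\ge d$, and by \eqref{eq-rec} each $m_j(k)$ is a polynomial for large $k$. Since $N_k\to\infty$, we have $\alpha\ge1$.

Use \eqref{eq-part} with $p=0$. Fix $n$ with $1<n\le N_1$, and define $v$, $P$, $\pi$ and $S_k$ as before. The word $v$ begins with $a_0$, so $P$ has degree $\alpha$ and a positive leading coefficient. The letter $x_n$ occurs in $w$, and
$$
L_k(w)=L_{k+1}(a_0)-L_k(a_0)=O(k^{\alpha-1}).
$$
Hence $\Desc_k(n)$ has $O(k^{\alpha-1})$ elements, and each of them satisfies $t_{n'}=P(k)+O(k^{\alpha-1})$. By \eqref{eq-mom}, the polynomial $\pi m_j(k)$ has degree at most $(\alpha-1)(j+1)$.

For each $J$, Taylor's formula gives, locally uniformly in $s$,
\begin{align*}
S_k(s)&=\sum_{j<J}\binom{-s}{j}P(k)^{-s-j}\,\pi m_j(k)+O\bigl(k^{\alpha-1-J-\alpha\re s}\bigr)\\
&=\sum_{i<J}h_i(s)\,k^{\alpha-1-i-\alpha s}+O\bigl(k^{\alpha-1-J-\alpha\re s}\bigr),
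\end{align*}
with entire functions $h_i$. Therefore
$$
\sum_kS_k(s)-\sum_{i<J}h_i(s)\,\zeta(\alpha s-\alpha+1+i)
$$
extends holomorphically to $\re s>1-J/\alpha$. The $i$-th zeta factor has a single simple pole, at $s=1-i/\alpha$. Since $J$ is arbitrary, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{ACSZ} J.-P. Allouche, J. Cassaigne, J. Shallit and L. Q. Zamboni, \emph{A taxonomy of morphic sequences}, arXiv:1711.10807.

\bibitem{AC} J.-P. Allouche and H. Cohen, \emph{Dirichlet series and curious infinite products}, Bull. London Math. Soc. \textbf{17} (1985).

\bibitem{AMP} J.-P. Allouche, M. Mend\`es France and J. Peyri\`ere, \emph{Automatic Dirichlet series}, J. Number Theory \textbf{81} (2000).

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

\bibitem{ASY} J.-P. Allouche, J. Shallit and R. Yassawi, \emph{How to prove that a sequence is not automatic}, arXiv:2104.13072.

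\bibitem{BS14} A. I. Bufetov and B. Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. \textbf{260} (2014).

\bibitem{BS20} A. I. Bufetov and B. Solomyak, \emph{A spectral cocycle for substitution systems and translation flows}, J. Anal. Math. \textbf{141} (2020).

\bibitem{CCS} \'E. Charlier, C. Cisternino and M. Stipulanti, \emph{Regular sequences and synchronized sequences in abstract numeration systems}, European J. Combin. \textbf{101} (2022).

\bibitem{Coons} M. Coons, \emph{(Non)automaticity of number theoretic functions}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010).

\bibitem{DT} J.-M. Dumont and A. Thomas, \emph{Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions}, Theoret. Comput. Sci. \textbf{65} (1989).

\bibitem{Durand} F. Durand, \emph{Decidability of uniform recurrence of morphic sequences}, Internat. J. Found. Comput. Sci. \textbf{24} (2013).

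\bibitem{GR} P. J. Grabner and M. Rigo, \emph{Additive functions with respect to numeration systems on regular languages}, Monatsh. Math. \textbf{139} (2003).

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of Diophantine approximation: The analytic character of the sum of a Dirichlet's series considered by Hecke}, Abh. Math. Sem. Univ. Hamburg \textbf{3} (1923).

\bibitem{Hecke} E. Hecke, \emph{\"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922).

\bibitem{HK} C. Heuberger and D. Krenn, \emph{Asymptotic analysis of regular sequences}, Algorithmica \textbf{82} (2020).

\bibitem{Lind} E. Lindel\"of, \emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions}, Gauthier-Villars, Paris, 1905.

\bibitem{Sel} A. Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid.-Akad. Oslo I (1942), no.~10.

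\bibitem{SN} \'A. Serrano Holgado and L. M. Navas Vicente, \emph{The zeta function of a recurrence sequence of arbitrary degree}, arXiv:2301.11747.

\bibitem{Sour} A. Sourmelidis, \emph{On the meromorphic continuation of Beatty zeta-functions and Sturmian Dirichlet series}, J. Number Theory \textbf{194} (2019).

\end{thebibliography}

\end{document}
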